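# A short proof of Le Donne's path isometric embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Donne proved that an increasing limit of Riemannian distances on an $n$-manifold, such as a sub-Riemannian distance, is realized by a length-preserving embedding into $\mathbb R^{2n+1}$. We give a short, self-contained proof. It rests on one observation: a small normal displacement of a submanifold, however fast it oscillates, shortens each chord by at most a factor close to $1$. This inequality passes to limits. It shows at once that the approximating maps are embeddings, that their limit is an embedding, and that no curve loses length.

## 1. Introduction

Throughout, $M$ is a connected smooth manifold of dimension $n\ge 1$. We assume neither compactness nor completeness. We write $d_g$ for the distance of a Riemannian metric $g$, $L_d$ for length with respect to a distance $d$, and $L$ for Euclidean length.

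**Theorem A** (Le Donne [5, Theorem 2.4]). *Let $g_1,g_2,\dots$ be smooth Riemannian metrics on $M$ with $d_{g_m}\le d_{g_{m+1}}$. Suppose that $d=\lim d_{g_m}$ is finite and induces the manifold topology. Then there is a topological embedding $f:M\to\mathbb R^{2n+1}$ such that*
$$L(f\circ\gamma)=L_d(\gamma)$$
*for every continuous curve $\gamma$ in $M$, including curves of infinite length.*

### Previous work

The case of a single metric is due to Nash [8], whose construction Kuiper [4] extended to codimension one. Gromov [2, §2.4.11] constructed length-preserving maps of Riemannian $n$-manifolds into $\mathbb R^n$, and Kirchheim, Spadaro and Székelyhidi [3] gave a Baire category approach. Petrunin [9] extended Gromov's result to increasing limits of metrics. These maps are in general not injective.

Minemyer [7] proved an analogue of Theorem A for compact inverse limits of Euclidean polyhedra. He uses a polyhedral embedding theorem, Petrunin's semicontinuity estimate for chains, and a separate injectivity argument. The case of sub-Riemannian spheres in codimension one appears in [10], as an application of the Nash–Kuiper construction.

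The simplest proof of the full Theorem A that I know of is Le Donne's, which builds on [9]. It imports two results:

- the approximation stage of the Nash–Kuiper proof, including preservation of embeddedness and position-dependent control of the displacement;
- a comparison between the path metrics of a submanifold and of a thin tubular neighborhood.

It then chooses tolerance functions recursively, so that each map stays inside the tubes around all earlier maps. Two further arguments show that the limit loses no length and that it is an embedding.

### What is new

For $F:M\to\mathbb R^k$, denote the length of the chord between two points by
$$\rho_F(x,y)=|F(x)-F(y)|.$$
We keep Nash's decomposition of a metric and his twist, and we prove what we need about both. The new point is that a twist $F\mapsto G$ automatically satisfies
$$\rho_G\ge(1-\varepsilon)\rho_F\quad\text{on all of }M\times M.$$

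This one inequality replaces three arguments: embeddedness of the approximations, embeddedness of the limit, and preservation of length in the limit. Tubular neighborhoods, their path metrics, chains and recursive tolerance functions are not needed. The tolerance at stage $m$ is the number $2^{-m}\varepsilon$, fixed in advance. Beyond basic facts about manifolds, the only result we quote is Whitney's embedding theorem.

The argument also gives a stronger conclusion. We regard metrics as quadratic forms, write $|dF|^2$ for the form induced by $F$, and write $q<q'$ when $q'-q$ is positive definite.

**Theorem B.** *Let $g_m$ and $d$ be as in Theorem A. Let $f_0:M\to\mathbb R^k$, $k\ge n+1$, be a smooth embedding with $|df_0|^2<g_1$, and let $0<\varepsilon<1$. Then there is a topological embedding $f:M\to\mathbb R^k$ with $L(f\circ\gamma)=L_d(\gamma)$ for all continuous curves $\gamma$, and*
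$$|f-f_0|\le\varepsilon,\qquad (1-\varepsilon)\rho_{f_0}\le\rho_f\le d.$$

Existence in this range of dimensions is due to Le Donne (see [5, Corollary 2.6] and its proof). The lower bound on $\rho_f$ is, to my knowledge, new. It implies that $f^{-1}:f(M)\to(M,d_{g_1})$ is locally Lipschitz for the Euclidean distance on $f(M)$.

Sections 2 and 3 prove Theorem B for $k\ge n+2$ and deduce Theorem A. Section 4 treats $k=n+1$ and is not needed for Theorem A.

## 2. Two elementary remarks

**(I)** *Let $F,G:M\to\mathbb R^k$ be continuous, with $\rho_G\ge\theta\rho_F$ for some $\theta>0$. Then $L(G\circ\gamma)\ge\theta L(F\circ\gamma)$ for every curve $\gamma$. If $F$ is a topological embedding, so is $G$. If $F$ is a smooth embedding and $G$ is smooth, then $G$ is a smooth embedding.*

The first claim follows from the definition of length. For the second, $G$ is injective and $F\circ G^{-1}$ is Lipschitz, so $G^{-1}$ is continuous. For the third, difference quotients give $|dG(v)|\ge\theta|dF(v)|$.

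**(II)** Let $F$ be an immersion and $g$ a Riemannian metric. In a chart around $p$, continuity of $dF$ and $g$ gives, as $x,y\to p$,
$$\rho_F(x,y)=(1+o(1))\,|dF_p(y-x)|,\qquad d_g(x,y)=(1+o(1))\sqrt{g_p(y-x)}.\tag{1}$$
In particular, the hypothesis $d_{g_m}\le d_{g_{m+1}}$ implies $g_m\le g_{m+1}$. Also, for $\theta>0$ and any continuous curve $\gamma$,
$$|dF|^2>\theta^2g\ \text{ at all points of }\gamma\quad\Longrightarrow\quad L(F\circ\gamma)\ge\theta L_{d_g}(\gamma).\tag{2}$$
Indeed, (1) gives $\rho_F\ge\theta d_g$ on a neighborhood of each point of $\gamma$, and lengths can be computed with arbitrarily fine partitions.

We take curves to be defined on compact intervals. This loses nothing, since in general length is the supremum over compact subintervals.

## 3. The proof

### 3.1. Normal displacements barely shorten chords

**Lemma 1.** *Let $F:M\to\mathbb R^k$ be a smooth embedding and let $K\subset M$ be compact. There is a constant $C$ such that every continuous normal field $w$ along $F$ that vanishes outside $K$ satisfies*
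$$\rho_{F+w}^2\ge\bigl(1-4C\sup|w|\bigr)\,\rho_F^2\quad\text{on }M\times M.$$

No derivative of $w$ appears in this estimate.

*Proof.* We claim that, for some $C$,
$$|\langle\nu,F(y)-F(x)\rangle|\le C\rho_F(x,y)^2\tag{3}$$
whenever $x\in K$, $y\in M$, and $\nu$ is a unit normal at $x$. (This inequality is familiar from Federer's theory of reach [1, Theorem 4.18].)

Suppose instead that $x_j,y_j,\nu_j$ violate (3) with $C=j$. By Cauchy–Schwarz, $0<\rho_F(x_j,y_j)<1/j$. Along a subsequence $x_j\to p\in K$, and then $y_j\to p$ because $F$ is an embedding. In a chart at $p$, the vector $\nu_j$ is orthogonal to $dF_{x_j}(y_j-x_j)$. By Taylor's formula, the left side of (3) is therefore $O(|y_j-x_j|^2)$, which is $O(\rho_F(x_j,y_j)^2)$ by (1). This contradiction proves (3).

Now let $x,y\in M$ and put $\Delta=F(y)-F(x)$. Applying (3) at each endpoint where $w\neq0$, we get
$$|\Delta+w(y)-w(x)|^2\ \ge\ |\Delta|^2-2|\langle\Delta,w(x)\rangle|-2|\langle\Delta,w(y)\rangle|\ \ge\ \bigl(1-4C\sup|w|\bigr)|\Delta|^2.\qquad\square$$

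### 3.2. Stretching an embedding

The construction in the next lemma is Nash's [8]. Lemma 1 adds the chord inequality, and with it embeddedness.

**Lemma 2.** *Let $g$ be a Riemannian metric and let $F:M\to\mathbb R^k$, $k\ge n+2$, be a smooth embedding with $|dF|^2<g$. For every compact $K\subset M$ and $0<\varepsilon<1$, there is a smooth embedding $G:M\to\mathbb R^k$ such that*

(a) *$|dG|^2<g$ on $M$, and $|dG|^2>(1-\varepsilon)g$ on $K$;*

(b) *$|G-F|\le\varepsilon$ and $\rho_G\ge(1-\varepsilon)\rho_F$.*

*Proof.* **Decomposition.** Put $h=g-|dF|^2$, so that $0<h\le g$. The forms $(dx_i+dx_j)^2$, $1\le i\le j\le n$, are a basis of the quadratic forms on $\mathbb R^n$, and their sum is positive definite. Around any point $p$ we can therefore choose coordinates in which $h_p$ equals this sum. The coefficients of $h$ in this basis equal $1$ at $p$. Hence they are squares of smooth functions on a coordinate ball around $p$.

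Cover $K$ by finitely many such balls. Choose smooth functions $\psi_\alpha$, compactly supported in the respective balls, with $S=\sum\psi_\alpha^2>0$ on $K$. Put $\sigma=S/(S+\tau)$, where $\tau>0$ is so small that $\sigma>1-\varepsilon$ on $K$. Then
$$\sigma h=\sum_\alpha\frac{\psi_\alpha^2}{S+\tau}\,h=\sum_{l=1}^N a_l^2\,d\varphi_l^2,$$
where $a_l,\varphi_l$ are smooth functions on a coordinate ball and $a_l$ has compact support in that ball. The form
$$q=|dF|^2+\sum_{l=1}^N a_l^2\,d\varphi_l^2=g-(1-\sigma)h$$
satisfies $q<g$ on $M$ and $q>(1-\varepsilon)g$ on $K$.

**Twist.** Consider one term $a^2d\varphi^2$, on a ball $U$. We claim that for any smooth embedding $F$ and any $0<\delta<1$ there is a smooth $w:M\to\mathbb R^k$, supported in $\operatorname{supp}a$, with
$$|w|\le\delta,\qquad \Bigl|\,|d(F+w)|^2-|dF|^2-a^2d\varphi^2\Bigr|\le\delta g,\qquad \rho_{F+w}\ge(1-\delta)\rho_F.\tag{4}$$

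The normal bundle of $F$ is trivial over $U$ and has rank at least $2$. Choose smooth orthonormal normal fields $\nu_1,\nu_2$ on $U$, and set
$$w=\frac a\lambda\bigl(\cos(\lambda\varphi)\,\nu_1+\sin(\lambda\varphi)\,\nu_2\bigr),$$
extended by zero. As $\lambda\to\infty$ we have, uniformly, $w=O(1/\lambda)$ and
$$dw=a\bigl(-\sin(\lambda\varphi)\,\nu_1+\cos(\lambda\varphi)\,\nu_2\bigr)\,d\varphi+O(1/\lambda).$$
The vector in parentheses is a unit normal, so
$$|d(F+w)|^2=|dF|^2+a^2d\varphi^2+O(1/\lambda).$$
This gives the first two inequalities in (4) for large $\lambda$, and Lemma 1 gives the third. By (I), $F+w$ is again a smooth embedding.

Apply (4) to the $N$ terms in turn, each time to the current embedding, with the same $\delta\le\varepsilon/N$. The resulting embedding $G$ satisfies (b). The difference $|dG|^2-q$ is bounded in absolute value by $N\delta g$, and it vanishes outside the compact set $\bigcup_l\operatorname{supp}a_l$. So (a) holds when $\delta$ is small enough. $\square$

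### 3.3. The limit: proof of Theorem B for $k\ge n+2$

Put $\varepsilon_m=2^{-m}\varepsilon$. Choose compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $M$. For $m\ge1$, obtain $f_m$ from $f_{m-1}$ by Lemma 2 with data $g_m,K_m,\varepsilon_m$. The induction continues because $|df_m|^2<g_m\le g_{m+1}$.

By (b), the maps $f_m$ converge uniformly to a continuous map $f$ with $|f-f_0|\le\varepsilon$. We have $\rho_{f_j}\le d_{g_j}\le d$ for $j\ge1$, and
$$\prod_{j>m}(1-\varepsilon_j)\ge1-\sum_{j>m}\varepsilon_j=1-\varepsilon_m.$$
Multiplying the chord inequalities in (b) and passing to the limit therefore gives
$$(1-\varepsilon_m)\,\rho_{f_m}\le\rho_f\le d\qquad\text{for all }m\ge0.\tag{5}$$

The case $m=0$ is the chord inequality of Theorem B. By (I), it shows that $f$ is an embedding.

Let $\gamma$ be a continuous curve. The upper bound in (5) gives $L(f\circ\gamma)\le L_d(\gamma)$. For the converse, fix a partition $t_0<\dots<t_r$ of its domain. For large $m$ the curve lies in $K_m$, so (5), (a) and (2) give
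$$L(f\circ\gamma)\ \ge\ (1-\varepsilon_m)\,L(f_m\circ\gamma)\ \ge\ (1-\varepsilon_m)^2\sum_{i=1}^r d_{g_m}\bigl(\gamma(t_{i-1}),\gamma(t_i)\bigr).$$
Let $m\to\infty$, and then take the supremum over partitions. We obtain $L(f\circ\gamma)\ge L_d(\gamma)$, whether or not $L_d(\gamma)$ is finite. $\square$

### 3.4. The initial map: proof of Theorem A

Since $2n+1\ge n+2$, it remains to find a smooth embedding $f_0:M\to\mathbb R^{2n+1}$ with $|df_0|^2<g_1$. This is classical [8], and we include a proof for completeness.

Whitney's theorem [6, Theorem 6.15] provides a proper smooth embedding $W:M\to\mathbb R^{2n+1}$. If $M$ is compact, scale $W$ down.

In general, the image of $W$ is closed and is not the whole space. After a translation and a dilation we may thus assume $|W|>1$. By properness, there is a nondecreasing function $B:(0,\infty)\to[1,\infty)$ with $\|dW_x\|_{g_1}\le B(|W(x)|)$ for all $x$. Choose a smooth function $\mu$ with $0<\mu(r)<e^{-r}/B(r)$, and put $R(r)=\int_r^\infty\mu$, so that $R(r)<1/B(r)$.

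The map $\Phi(z)=R(|z|)\,z/|z|$ is a diffeomorphism of $\{|z|>1\}$ onto a punctured ball. At radius $r$, its differential has norm $\max\{\mu(r),R(r)/r\}<1/B(r)$. Hence $f_0=\Phi\circ W$ is as required. $\square$

This completes the proof of Theorem A.

## 4. Supplement: codimension one

The assumption $k\ge n+2$ was used only to prove (4). We now prove (4) for $k=n+1$, which completes Theorem B. We use a corrugation in the spirit of Kuiper [4], shaped like a rounded zigzag so that it barely shortens chords.

**The corrugation.** On the ball $U$, choose a smooth unit normal field $\nu$. Let $\xi:U\to\mathbb R^k$ be the field tangent to $F$ defined by $\langle\xi,dF(v)\rangle=d\varphi(v)$. Given $\eta>0$, choose a smooth $1$-periodic function $s$ with
$$|s|\le1,\qquad\int_0^1s=0,\qquad\int_0^1(1-s^2)\le\eta.$$
For example, take $s(t)=\tanh(A\sin2\pi t)$ with $A$ large. On $U\times\mathbb R$, define the smooth maps
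$$b=a(x)^2\bigl(1-s(t)^2\bigr),\qquad \beta=\frac{b}{1+\sqrt{1+|\xi|^2b}},\qquad P=\beta\,\xi+a\,s\,\nu.$$
Then $0\le\beta\le b/2$ and $2\beta+|\xi|^2\beta^2=b$. For every $t$, the linear map $D=dF+P\,d\varphi$ therefore satisfies
$$|D(v)|^2=|dF(v)|^2+a^2d\varphi(v)^2,\qquad \langle dF(v),D(v)\rangle\ge|dF(v)|^2.\tag{6}$$

The mean $\bar P(x)=\int_0^1P(x,t)\,dt$ satisfies $|\bar P|\le\eta a^2|\xi|/2$. Set
$$w_\lambda(x)=\frac1\lambda\int_0^{\lambda\varphi(x)}\bigl(P(x,t)-\bar P(x)\bigr)\,dt,\qquad G_\lambda=F+w_\lambda,$$
where $w_\lambda$ is supported in $\operatorname{supp}a$ and is extended by zero. The integrand is periodic in $t$ with mean zero, so its primitive is periodic. For fixed $\eta$ it follows that
$$w_\lambda=O(1/\lambda),\qquad dG_\lambda=D|_{t=\lambda\varphi}-\bar P\,d\varphi+O(1/\lambda).$$

Fix $\eta$ sufficiently small. By (6), for all large $\lambda$ the first two inequalities of (4) hold, $dG_\lambda$ is bounded on compact sets independently of $\lambda$, and
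$$\langle dF(v),dG_\lambda(v)\rangle\ge(1-\delta/2)\,|dF(v)|^2\qquad\text{for all }v\in TM.\tag{7}$$

**The chord inequality.** Suppose that
$$\rho_{G_{\lambda_j}}(x_j,y_j)<(1-\delta)\,\rho_F(x_j,y_j)\tag{8}$$
for some $\lambda_j\to\infty$. Then $x_j\ne y_j$, and one of the two points, say $x_j$, lies in $\operatorname{supp}a$. Moreover $\delta\rho_F(x_j,y_j)\le2\sup|w_{\lambda_j}|\to0$. Since $F$ is an embedding, we may pass to a subsequence with $x_j,y_j\to p\in\operatorname{supp}a$.

In the coordinates of $U$, write $y_j-x_j=r_jv_j$ with $r_j>0$ and $|v_j|=1$. We may assume $v_j\to v$. Put $u=dF_p(v)\ne0$. Uniformly for $z$ on the segment $[x_j,y_j]$, we have $dF_z(v_j)\to u$. So (7) and the bound on $dG_{\lambda_j}$ give
$$\langle u,(dG_{\lambda_j})_z(v_j)\rangle\ge(1-\delta/2)|u|^2-o(1).$$
Integrating along the segment yields
$$\liminf_j\frac{\rho_{G_{\lambda_j}}(x_j,y_j)}{r_j}\ge(1-\delta/2)|u|,\qquad\text{whereas}\qquad\frac{\rho_F(x_j,y_j)}{r_j}\to|u|.$$
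This contradicts (8). Hence (4) holds with $w=w_\lambda$ for all large $\lambda$. $\square$
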